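\documentclass[12pt]{scrartcl}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ri}{\rho^{\mathrm{int}}}
\newcommand{\re}{\rho^{\mathrm{ext}}}
\DeclareMathOperator{\dist}{dist}

\title{On the neckpinch threshold for a Minkowski geometric flow in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the planar gradient flow of the Minkowski content at a fixed scale~$r$. Dipierro, Novaga and Valdinoci found dumbbells that pinch under this flow, and asked whether this can happen when the initial curvature stays bounded as~$r\to0$.

We show that it can, and we determine the exact threshold. Among domains with curvature small compared to~$1/r$ and no narrow exterior gaps, every neck of width less than~$2r$ pinches and separates two large discs. If all necks are wider than~$2r$, no such separation ever occurs.

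We also prove that domains with interior and exterior tangent discs of radius~$16r$ shrink to round points, whatever their size. This answers a second question of the same authors, on the preservation of convexity.
\end{abstract}

\section{Introduction}

This paper concerns singularities of a planar flow whose velocity is a curvature measured at a fixed scale~$r>0$. Our aim is to decide which necks pinch and which do not.
\medskip

Let~$E\subset\R^2$ be open with $C^2$ boundary, outer normal~$\nu$ and curvature~$\kappa$. Its $r$-curvature at~$x\in\partial E$ is~$\kappa_r:=\kappa_r^++\kappa_r^-$, where
\begin{equation}\label{KAPPA}
\begin{split}
\kappa_r^+&:=\begin{cases}\frac\kappa2+\frac1{2r}&\text{if }B_r(x+r\nu)\subseteq\R^2\setminus E,\\0&\text{otherwise,}\end{cases}\\
\kappa_r^-&:=\begin{cases}\frac\kappa2-\frac1{2r}&\text{if }B_r(x-r\nu)\subseteq E,\\0&\text{otherwise.}\end{cases}
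\end{split}
\end{equation}
Here $B_r(z)$ is an open disc. Writing~$v$ for the inner normal velocity, we consider the flow
\begin{equation}\label{FLOW}
v=\kappa_r.
\end{equation}
An \emph{evolution} is a weak solution of~\eqref{FLOW} in the barrier sense of~\cite{DNV}, recalled in Section~\ref{VISC}. Every set has a minimal evolution, and it may have others.

A regularized version of~\eqref{FLOW} was studied by Chambolle, Morini and Ponsiglione~\cite{CMP1,CMP2}, and its limit as~$r\to0$ in~\cite{CDNP}. For well-posedness of the level set flow without regularization, and for its limit as~$r\to0$, see~\cite{ACM} and the isotropic theory recalled there.

The closest earlier work is that of Dipierro, Novaga and Valdinoci~\cite{DNV}. They showed that Grayson's Theorem~\cite{Gr} fails for~\eqref{FLOW}, as it does for the fractional flow~\cite{CSV}: there are dumbbells all of whose evolutions become disconnected. Their necks have width at most~$r/50$ and their boundaries have points of large curvature. They asked whether singularities can arise from sets whose curvature is bounded uniformly for small~$r$.

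To state our answer we need two notions. A \emph{Jordan domain} is the bounded open set enclosed by a simple closed curve.

\begin{definition}
For a smooth Jordan domain~$E$, let~$\ri(E)$ be the supremum of the radii~$\rho$ such that $B_\rho(x-\rho\nu(x))\subseteq E$ for all~$x\in\partial E$. Define~$\re(E)$ in the same way with exterior discs.
\end{definition}

When $\ri(E)\max|\kappa|<1$, the number~$2\ri(E)$ is the width of the narrowest neck of~$E$, see Lemma~\ref{NECK}.

\begin{definition}\label{PUD}
An evolution~$E_t$ has a ``pudgy neckpinch'' at time~$T$ if there are~$R>r$ and continuous paths $z_1,z_2:[0,T]\to\R^2$ such that $B_R(z_i(t))\subseteq E_t$ for all~$t\in[0,T]$, while $z_1(T)$ and~$z_2(T)$ lie in different components of~$E_T$.
\end{definition}

This is the behavior of the fat dumbbell of~\cite{DNV}. Our main result is the following.

\begin{theorem}[Sharp threshold for neckpinch formation]\label{TH1}
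There are universal constants $\e_0,C_0>0$ with the following property. Let~$E$ be a smooth Jordan domain with $|\kappa|\le\Lambda\le\e_0/r$ and $\re(E)>r$.
\begin{itemize}
\item[(i)] If $\ri(E)<r$, every evolution of~$E$ has a pudgy neckpinch at time~$C_0r^2$.
\item[(ii)] If $\ri(E)=r$, the minimal evolution has a pudgy neckpinch at time~$C_0r^2$, although \eqref{FLOW} has a smooth solution starting from~$E$ up to the later time~$1/(4\Lambda^2)$.
\item[(iii)] If $\ri(E)>r$, no evolution of~$E$ has a pudgy neckpinch at any time. Until time~$1/(4\Lambda^2)$, every evolution agrees with a smooth solution, up to boundary points.
\end{itemize}
\end{theorem}

For example, let~$h\in(0,1)$ and take the four circles of radius~$2$ centered at $(0,\pm(2+h))$ and $(\pm\sqrt{16-(2+h)^2},0)$. They bound a dumbbell with a neck of width~$2h$. After smoothing the four junctions, it lies in~$(-10,10)^2$ and has $|\kappa|\le1$ and~$\re\ge1$. It pinches whenever~$h<r\le\e_0$, so the question of~\cite{DNV} has a positive answer.
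\medskip

The first assertion in~(iii) comes from a principle that requires no regularity.

\begin{theorem}[Wide passages stay open]\label{TH2}
Let $E_t$ be an evolution of an open set, let~$R>r$, and let $z_1,z_2$ be continuous paths with $B_R(z_i(t))\subseteq E_t$ for~$t\in[0,T]$. If $z_1(t)$ and~$z_2(t)$ lie in the same component of $\{\dist(\cdot,\R^2\setminus E_t)>r\}$ for~$t=0$, then they do so for all~$t\in[0,T]$.
\end{theorem}

With a fixed margin above the threshold, we can exclude every change of topology. No bound on the length or the diameter is needed.

\begin{theorem}[A Grayson Theorem at scale~$r$]\label{TH3}
Let $E$ be a smooth Jordan domain with $\ri(E),\re(E)\ge16r$. There are~$T>0$ and Jordan domains~$\Omega_t$, $t\in[0,T)$, such that every evolution of~$E$ satisfies $\Omega_t\subseteq E_t\subseteq\overline\Omega_t$ for~$t<T$ and is empty for~$t>T$. Moreover, for some~$x_0$, the sets $(\Omega_t-x_0)/\sqrt{T-t}$ converge smoothly to the unit disc as~$t\nearrow T$.
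\end{theorem}

In~\cite{DNV} there is a convex set with no regular convex evolution. The authors ask whether convexity is preserved when the initial curvature is positive and bounded uniformly for small~$r$. The answer is again positive.

\begin{theorem}[Convexity preservation for bounded curvature]\label{TH4}
If $E$ is a smooth Jordan domain with $0\le\kappa\le1/(16r)$, then every evolution of~$E$ is convex at all times.
\end{theorem}

The threshold in Theorem~\ref{TH1} is exact, but we do not claim that the constant~$16$ is. If $\min\{\ri,\re\}$ lies between~$r$ and~$16r$, we exclude pudgy neckpinches, but not other disconnections such as the loss of a small fragment. We do not know whether Theorem~\ref{TH3} holds whenever~$\ri,\re>r$.
\medskip

Section~\ref{VISC} sets up the comparison tools. Theorem~\ref{TH1} is proved in Section~\ref{S3} with a self-similar barrier, and Theorem~\ref{TH2} in Section~\ref{S4}. Section~\ref{S5} contains the proofs of Theorems~\ref{TH3} and~\ref{TH4}, which rely on the chord-arc method of Huisken~\cite{Hu} and Andrews and Bryan~\cite{AB}.

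\section{Viscosity evolutions of~\eqref{FLOW}}\label{VISC}

By parabolic scaling, from now on~$r=1$. The quantity~$\kappa_1$ changes sign when a set is replaced by its exterior. It is also monotone: if one set touches a larger one from inside, then at the contact point it has the larger (or equal)~$\kappa_1$.

A \emph{barrier} is a family $U_t=\{\psi(\cdot,t)\ge0\}$, $t\in[a,b]$, whose inner velocity is strictly larger than the $1$-curvature of its interior. Here $\psi$ is $C^2$ in space and $C^1$ in time, its zero set is compact, and $\nabla\psi\ne0$ there. A family $(X_t)_{t\ge0}$ \emph{retains barriers} if, for each barrier, $U_a\subseteq X_a$ implies $U_t\subseteq X_t$ on~$[a,b]$. An \emph{evolution} of~$E$ is a family with~$E_0=E$ such that both $E_t$ and $\R^2\setminus E_t$ retain barriers. This notion goes back to De Giorgi and Ilmanen, see~\cite{BN,Il}.

Let $M_t(E)$ be the smallest family that retains barriers and contains~$E$ at time~$0$. By monotonicity at a first contact, two disjoint barriers stay disjoint. Hence, if a barrier misses~$M_a(E)$, removing it from~$M_t(E)$ leaves a family that retains barriers, and by minimality nothing has been removed. So $M_t(E)$ is an evolution, the \emph{minimal} one.

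Given an evolution, we denote by~$A$ and~$A'$ the closures in space-time of $\{(x,t):x\in E_t\}$ and $\{(x,t):x\notin E_t\}$, and by~$A_t,A'_t$ their time slices. Statements about~$A$ apply to~$A'$ by taking complements. Since $\kappa_1\le1/R$ on~$\partial B_R$, shrinking discs give
\begin{equation}\label{DISC}
B_R(z)\cap E_s=\emptyset\quad\Longrightarrow\quad B_{\sqrt{R^2-3(t-s)}}(z)\cap A_t=\emptyset
\end{equation}
for $s<t<s+R^2/3$. In particular $A_0=\overline{E_0}$, and
\begin{equation}\label{JUMP}
\text{an open set that misses $A_s$ for all $s<t$ close to $t$ also misses $A_t$.}
\end{equation}
Thus a continuously moving region first meets~$A$ along its boundary. We use this in all first contact arguments.

Set $F^+(k):=\frac12\max\{k+1,0\}$ and $F^-(k):=\frac12\min\{k-1,0\}$. Their sum equals~$k$ for~$|k|\le1$, and is at most~$k$ for~$k\ge-1$.

\begin{lemma}\label{TOUCH}
Let $(p,t_0)\in A$ with~$t_0>0$. Let $\varphi$ be $C^2$ near~$(p,t_0)$, with $\varphi=0$ and $\nabla\varphi\neq0$ at that point, and with $\varphi\le0$ on $A\cap\{t\le t_0\}$ nearby. Let $\nu,k,v$ be the outer normal, curvature and inner velocity of~$\{\varphi<0\}$ at~$(p,t_0)$. Then
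$$v\ge\alpha F^+(k)+\beta F^-(k),$$
where one can always take $\alpha=0$ and~$\beta=1$. One can take $\alpha=1$ if $\overline B_1(p+\nu)\cap A_{t_0}=\{p\}$, and $\beta=0$ if $B_1(p-\nu)\not\subseteq A_{t_0}$.
\end{lemma}

\begin{proof}
Suppose that the inequality fails. We may take $\alpha=0$ if~$k\le-1$. Subtracting $|x-p|^4$ from~$\varphi$, we make the contact strict.

Take a small closed piece of $\{\varphi(\cdot,t_0)\ge0\}$ around~$p$. Add $\overline B_1(p+\nu)$ if~$\alpha=1$, and add a point $q\in B_1(p-\nu)\setminus A_{t_0}$ if~$\beta=0$. The resulting compact set agrees with $\{\varphi(\cdot,t_0)\ge0\}$ near~$p$ and meets~$A_{t_0}$ only at~$p$. Enlarge it slightly away from~$p$ to a $C^2$ compact set~$U$ with the same two properties, so that the added points other than~$p$ are interior to~$U$.

For sets $C^2$-close to~$\R^2\setminus U$, and at boundary points close to~$p$, the exterior unit disc fits if~$\alpha=1$: near~$p$ because $k>-1$, and elsewhere by compactness. If~$\beta=0$, the interior unit disc does not fit, since it contains~$q$. So the $1$-curvature at such points is at least $\alpha F^+(k)+\beta F^-(k)-o(1)$.

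Extend~$\varphi$ from a small neighborhood of~$p$ so that $\varphi(\cdot,t_0)$ is a defining function of~$U$. For $|t-t_0|\le\sigma$ put
$$\psi:=\varphi-K\zeta(x)(t-t_0+\sigma)+\gamma(t-t_0+\sigma/2).$$
Here $\zeta\ge0$ is smooth, vanishes near~$p$, and equals~$1$ outside a small neighborhood of~$p$. Choose $\gamma>0$ small, then $K$ large, then $\sigma$ small. Then $\{\psi\ge0\}$ is a barrier: near~$p$ because the inequality fails, and elsewhere because $K$ is large. It misses~$A_{t_0-\sigma}$, so it misses~$E_t$ for~$|t-t_0|\le\sigma$. But $\psi(p,t_0)>0$, which contradicts~$(p,t_0)\in A$.
\end{proof}

We record the dual form. If a moving region touches~$A'$ at~$(p,t_0)$ from inside the evolution, then its normal, curvature and inner velocity satisfy
\begin{equation}\label{DUAL}
\begin{split}
v&\le F^+(k)\qquad\text{always,}\\
v&\le F^+(k)+F^-(k)\qquad\text{if }\overline B_1(p-\nu)\cap A'_{t_0}=\{p\}.
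\end{split}
\end{equation}

\begin{lemma}\label{COMP}
Let $\Omega_t$, $t\in[a,b]$, be smoothly moving open sets with compact boundary and~$v\le\kappa_1$. If $A_a\subset\Omega_a$, then $A_t\subset\Omega_t$ on~$[a,b]$.
\end{lemma}

\begin{proof}
Otherwise, for small~$\sigma>0$, there is a first time~$t_0>a$ at which $\dist(A_t,\R^2\setminus\Omega_t)$ equals $\delta(t):=\sigma e^{-t}$. Let it be attained at $p\in A_{t_0}$ and $q=p+\delta\nu\in\partial\Omega_{t_0}$. Test with $\Omega_t-\delta(t)\nu$, whose inner velocity at~$p$ is~$v(q)-\delta$.

If the exterior unit disc fits at~$q$, then $B_{1+\delta}(q+\nu)$ misses~$A_{t_0}$, so $\alpha=1$ is allowed. If the interior unit disc at~$q$ contains a point~$y\notin\Omega_{t_0}$, then $y-\delta'\nu\in B_1(p-\nu)\setminus A_{t_0}$ for $\delta'$ slightly less than~$\delta$, so $\beta=0$ is allowed. Lemma~\ref{TOUCH} gives $v(q)-\delta\ge\kappa_1(\Omega_{t_0},q)$, a contradiction.
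\end{proof}

We now compare with the curve shortening flow~$v=\kappa$, for which we refer to~\cite{GH}. It preserves embeddedness, depends smoothly on the initial curve, and exists as long as the curvature is bounded. From $\kappa_t=\kappa_{ss}+\kappa^3$, an initial bound~$|\kappa|\le\Lambda$ gives
\begin{equation}\label{CURV}
\kappa^2\le(\Lambda^{-2}-2t)^{-1}\qquad\text{for }t<\Lambda^{-2}/2.
\end{equation}
Part~(a) of the next lemma is classical, see~\cite{LSDR}.

\begin{lemma}\label{NECK}
Let $\Omega$ be a smooth Jordan domain.
\begin{itemize}
\item[(a)] If $\ri(\Omega)\max|\kappa|<1$, some disc of radius~$\ri(\Omega)$ contained in~$\Omega$ touches~$\partial\Omega$ at two antipodal points.
\item[(b)] Under curve shortening flow, each of the conditions $\ri\ge\rho$ and $\re\ge\rho$ is preserved as long as~$\rho\max|\kappa|<1$.
\end{itemize}
\end{lemma}

\begin{proof}
The condition $\ri\ge\rho$ says that $Z(x,y):=|x-y|^2-2\rho\,(x-y)\cdot\nu(x)$ is nonnegative on $\partial\Omega\times\partial\Omega$. If $\rho\max|\kappa|<1$, then $Z\ge c|x-y|^2$ near the diagonal, with~$c>0$.

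Suppose that $Z\ge0$ and that $Z(x,y)=0$ with~$x\neq y$. The derivative of~$Z$ in~$x$ is $2(1-\rho\kappa(x))\,(x-y)\cdot\tau(x)$, where $\tau$ is the unit tangent. Hence $y=x-2\rho\nu(x)$ and $\nu(y)=-\nu(x)$. For $\rho=\ri(\Omega)$ such a zero exists, since otherwise $\rho$ could be increased. This proves~(a).

At such a zero, consider the inner parallel curves at distance~$\rho$ from short arcs around~$x$ and~$y$. They are tangent to each other. They do not cross, because all their points are at distance~$\rho$ from~$\partial\Omega$. Therefore
$$\kappa(x)+\kappa(y)\le\frac{\kappa(x)}{1-\rho\kappa(x)}+\frac{\kappa(y)}{1-\rho\kappa(y)}\le0.$$
Along the flow, replace~$\rho$ by $\rho(t):=\rho-\gamma(1+t)$, with $\gamma>0$ small. At a first zero of~$Z$ off the diagonal we would have $Z_t=-2\rho(t)(\kappa(x)+\kappa(y))+4\gamma\rho(t)>0$, which is impossible. Now let~$\gamma\to0$. For~$\re$, reverse the normal.
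\end{proof}

\begin{lemma}\label{CSF}
Let $\Omega_t$, $t\in[0,T]$, be Jordan domains moving by curve shortening flow with~$|\kappa|<1$. If $\re(\Omega_0)>1$ and $E_0\subseteq\overline\Omega_0$, then $A_t\subseteq\overline\Omega_t$. If $\ri(\Omega_0)>1$ and $\Omega_0\subseteq E_0$, then $\Omega_t\subseteq E_t$.
\end{lemma}

\begin{proof}
Run the curve shortening flow from a small outer parallel set of~$\Omega_0$. It has $|\kappa|<1$ on~$[0,T]$, and $\re>1$ by Lemma~\ref{NECK}. Thus $\kappa_1\ge\kappa=v$, and Lemma~\ref{COMP} applies. Let the parallel set tend to~$\Omega_0$. The second statement is symmetric.
\end{proof}

\section{Proof of Theorem~\ref{TH1}}\label{S3}

\subsection{A self-similar barrier}

If a neck is barely narrower than~$2$, the interior unit disc fails to fit only along a very short arc. We therefore use a barrier that starts at an arbitrarily small scale and spreads parabolically. For~$\mu>0$ and~$s>0$ let
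$$W(\xi):=\xi^2+3-8(1-\xi^2)_+^3,\qquad w(x,s):=1+\mu s\,W\!\left(\frac x{\sqrt s}\right),$$
and put $S:=1/(4\mu)$ and $L:=\sqrt S+3$. Note that
\begin{equation}\label{WPROP}
w\ge1-5\mu s+\mu x^2,\qquad w(0,s)=1-5\mu s,\qquad w\ge\tfrac54\ \text{ if }s\le S\le x^2.
\end{equation}

\begin{lemma}\label{BAR}
Let $v$ and~$k$ be the inner velocity and curvature of~$\{y<w(x,s)\}$. If $\mu$ is small, then for $0<s\le S$ and~$|x|\le L$ we have $|v|,|k|\le1/4$ and
$$v<k\quad\text{if }|x|\ge\frac{\sqrt s}2,\qquad\qquad w\sqrt{1+w_x^2}<1\quad\text{if }|x|\le\frac{\sqrt s}2.$$
\end{lemma}

\begin{proof}
With $\xi=x/\sqrt s$, both $w_s=\mu(W-\xi W'/2)$ and $w_{xx}=\mu W''$ are bounded by~$C\mu$ in absolute value, with $C$ universal. Hence $w_x^2\le C\mu^2x^2\le C\mu$. The first claim follows from
$$v=-\frac{w_s}{(1+w_x^2)^{1/2}},\qquad k=-\frac{w_{xx}}{(1+w_x^2)^{3/2}}.$$
For $|\xi|\ge1/2$ we have
$$w_s-w_{xx}=\mu\Big(1-8(1-\xi^2)_+(7-29\xi^2-2\xi^4)\Big)\ge\mu,$$
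so $\sqrt{1+w_x^2}\,(k-v)\ge\mu-C\mu^2>0$. For $|\xi|\le1/2$ we have $W\le-1/8$. Thus $w\le1-\mu s/8$ and $w_x^2\le C\mu^2s$, which gives the last claim.
\end{proof}

We fix such a~$\mu$ and set~$C_0:=9S/10$. The constant~$\e_0\le\mu$ will be small in terms of~$\mu$ only.

\subsection{Completion of the proof of Theorem~\ref{TH1}}

Let $\Omega_t$ be the curve shortening flow of~$E$. By~\eqref{CURV} and Lemma~\ref{NECK}, it has $|\kappa|\le2\e_0$ and $\re>1$ up to time~$1/(4\Lambda^2)>S$. If $\ri(E)\ge1$, then $\ri\ge1$ persists too, so $\Omega_t$ is a smooth solution of~\eqref{FLOW}.

If $\ri(E)>1$, pushing along inner normals shows that $\{\dist(\cdot,\R^2\setminus E)>1\}$ is connected. So (iii) follows from Lemma~\ref{CSF} and Theorem~\ref{TH2}, whose proof is independent of this section.

Assume now that $h:=\ri(E)\le1$. By Lemma~\ref{NECK} we may suppose that $B_h(0)\subseteq E$ and $(0,\pm h)\in\partial E$. The chord $I:=\{0\}\times[-h,h]$ divides~$\overline E$ into two parts.
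\medskip

\emph{Step 1: each part contains the center of a disc of radius~$1/\e_0$ lying in~$E$.}
This is the argument behind the Pestov--Ionin Theorem~\cite{PI}. Call an arc of~$\partial E$ good if one inscribed disc touches both its endpoints. The two arcs cut off by~$I$ are good. The largest inscribed disc tangent at the midpoint of a good arc is either osculating or has a second contact point. Radii drawn to contact points of distinct maximal discs never meet, so this second point can be taken on the arc. It determines a good subarc of at most half the length.

Iterating, and passing to the limit if necessary, we find an inscribed osculating disc that touches the original arc. Its radius is at least~$1/\e_0$. The segment from its center to the contact point misses~$I$, which proves the claim. By~\eqref{DISC}, the discs of radius~$2$ about the two centers stay in every evolution of~$E$ for~$t\le S$.
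\medskip

\emph{Step 2: localization.}
Let $Q:=[-L,L]\times[-h-1,h+1]$. For small~$\e_0$, the arcs of~$\partial E$ through~$(0,\pm h)$ are graphs over $|x|\le L+1$, of small slope, that differ from~$\pm h$ by at most~$\e_0x^2$. The exterior unit discs along them cover the points of $[-L-1,L+1]\times[-h-\frac32,h+\frac32]$ above the upper graph or below the lower one. Moreover $\partial\Omega_t$ moves with speed at most~$2\e_0$. Hence, for small~$\e_0$ and~$t\le S$,
\begin{equation}\label{LOC}
\overline E\cap Q\subseteq\{|y|\le h+\e_0x^2\},\qquad\overline\Omega_t\cap Q\subseteq\{|y|<h+\tfrac14\}.
\end{equation}
Since $\re(\Omega_t)>1$, the nearest point projection~$\pi_t$ onto~$\overline\Omega_t$ is well defined and continuous within distance~$1$. It follows that
\begin{equation}\label{CONN}
\overline\Omega_t\cap\overline B_1(z)\text{ is connected for every }z.
\end{equation}
Indeed, if $q$ lies in this set and $q'\in[q,z]$, then $|\pi_t(q')-z|\le|q-q'|+|q'-z|\le1$. So $\pi_t([q,z])$ joins~$q$ to~$\pi_t(z)$ inside the set.
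\medskip

\emph{Step 3: the neck is cut.}
Consider any evolution of a set~$E_0\subseteq E$ such that
\begin{equation}\label{INIT}
\overline{E_0}\cap Q\subseteq\{|y|\le h'+\e_0x^2\}\quad\text{for some }h'<1.
\end{equation}
By Lemma~\ref{CSF}, $A_t\subseteq\overline\Omega_t$. Choose $s_0\in(0,S/10]$ with $1-5\mu s_0>h'$. We claim that
\begin{equation}\label{CLAIM}
A_t\cap Q\subseteq\{|y|<w(x,t+s_0)\}\qquad\text{for }t\in[0,C_0].
\end{equation}
This holds at~$t=0$ by~\eqref{WPROP}. Suppose that it first fails at~$t_0$. Then $A_{t_0}\cap Q\subseteq\{|y|\le w\}$, and after a reflection there is a contact point $p=(x,w)$ with~$w\ge0$. By~\eqref{WPROP} and~\eqref{LOC}, $|x|<\sqrt S$ and $w<h+\frac14$.

Let $\nu$ be the upper normal of the graph at~$p$ and let $D:=\overline B_1(p+\nu)$. The disc~$D$ lies in the strip~$(-L,L)\times\R$. By~\eqref{LOC} and~\eqref{CONN}, $D\cap\overline\Omega_{t_0}\subseteq Q$. Since the graph has curvature at most~$1/4$ in absolute value, $D\setminus\{p\}$ lies strictly above it. Therefore $D\cap A_{t_0}=\{p\}$, and Lemma~\ref{TOUCH} applies with~$\alpha=1$.

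If $|x|\ge\frac12\sqrt{t_0+s_0}$, we obtain $v\ge k$, contrary to Lemma~\ref{BAR}. Otherwise Lemma~\ref{BAR} gives $w<\nu\cdot e_2$. The disc $B_1(p-\nu)$ contains $p-\lambda e_2$ for $0<\lambda<2\nu\cdot e_2$. For $\lambda$ slightly larger than~$2w$, this point lies in~$Q\setminus A_{t_0}$. So we may also take~$\beta=0$, and we get $v\ge(1+k)/2\ge3/8$. This contradicts $|v|\le1/4$ and proves~\eqref{CLAIM}.

Since $w(0,C_0+s_0)<0$, the evolution at time~$C_0$ misses the segment $\Sigma:=\{0\}\times[-h-1,h+1]$.
\medskip

\emph{Step 4: conclusion.}
If~$h<1$, then $E_0=E$ satisfies~\eqref{INIT}. Since $\pi_0^{-1}(I)\subseteq\Sigma$, the projection~$\pi_0$ maps~$E_{C_0}$ continuously into~$\overline E\setminus I$. It fixes the two centers from Step~1. They therefore lie in different components of~$E_{C_0}$, which proves~(i).

If~$h=1$, the sets $E^\sigma:=\{\dist(\cdot,\R^2\setminus E)>\sigma\}$ satisfy~\eqref{INIT}. By translation invariance, $M_t(E^\sigma)+B_{\sigma/2}\subseteq M_t(E^{\sigma/2})$. Hence every compact subset of the bounded set $\bigcup_{\sigma>0}M_t(E^\sigma)$ lies in one member of the union. So the union retains barriers, and by minimality it equals~$M_t(E)$. Thus $M_{C_0}(E)$ misses~$\Sigma$, and (ii) follows as before.\hfill$\square$

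\section{Proof of Theorem~\ref{TH2}}\label{S4}

The idea is to join the two centers by a curve, and to let that curve move by its curvature. Put $d(z,t):=\dist(z,A'_t)$. By~\eqref{JUMP}, $d(z_i(t),t)\ge R$. For some $\rho_0\in(1,R)$, the points~$z_i(0)$ are joined by a path in $\{d(\cdot,0)>\rho_0\}$. Fix $\tau\in(0,1/16]$ such that
$$3\tau+|z_i(s)-z_i(t)|\le\frac{R-\rho_0}2\qquad\text{whenever }|s-t|\le\tau.$$
Suppose that the points~$z_i(t)$ are joined in $\{d(\cdot,t)>\rho\}$, with $1<\rho\le\rho_0$. We show that, for small~$\sigma>0$ and all $s\in[t,t+\tau]\cap[0,T]$, the points~$z_i(s)$ are joined in $\{d(\cdot,s)>\rho-3\sigma\}$. Since $\tau$ is fixed, finitely many such steps prove the theorem. We take $\sigma<(R-\rho_0)/2$ with $\rho-3\sigma>1$.

Choose a locally finite $\sigma$-net in~$A'_t$, and a shortest path from~$z_1(t)$ to~$z_2(t)$ that avoids the open discs of radius~$\rho$ about the points of the net. This path is $C^1$ and consists of finitely many segments and arcs of radius~$\rho$. Along it, $d(\cdot,t)\ge\rho-\sigma$. Close it up with segments and unit circular arcs, and mollify. We obtain a smooth closed immersed curve with curvature at most~$2$ in absolute value. It contains an arc~$\Gamma_t$ on which $d(\cdot,t)>\rho-2\sigma$, with endpoints within~$\sigma$ of the~$z_i(t)$.

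Move the closed curve by curve shortening flow, and let $\Gamma_s$ be the image of the arc. By~\eqref{CURV}, the flow exists for a time~$\tau$ with speed less than~$3$. So the endpoints of~$\Gamma_s$ stay in $B_{R-\rho_0}(z_i(s))$, where $d(\cdot,s)>\rho_0$. It remains to prove that
$$d(\cdot,s)>\rho(s):=\rho-2\sigma-\sigma(s-t)\qquad\text{on }\Gamma_s.$$
At a first failure, there are an interior point $z\in\Gamma_s$ and a unit normal~$\nu$ at~$z$ with $p:=z+\rho(s)\nu\in A'_s$. Write the curvature vector at~$z$ as~$-k\nu$. Since $z$ minimizes the distance to~$p$ on~$\Gamma_s$, we have $1+\rho(s)k\ge0$, so~$k>-1$.

For~$s'\le s$, consider the translate by~$\rho(s')\nu$ of a short piece of~$\Gamma_{s'}$ near~$z$. Near~$p$, the side of it facing~$z$ misses~$A'_{s'}$. At~$(p,s)$ this region has curvature~$k$ and inner velocity~$k+\sigma$. Moreover $\overline B_1(p-\nu)\setminus\{p\}$ lies in $B_{\rho(s)}(z)$, which misses~$A'_s$. So~\eqref{DUAL} gives
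$$k+\sigma\le F^+(k)+F^-(k)\le k,$$
a contradiction.\hfill$\square$

\section{Proof of Theorems~\ref{TH3} and~\ref{TH4}}\label{S5}

We show that the evolution follows the curve shortening flow until $\frac12<\kappa<1$. We then follow it through the nonlocal regime.

\subsection{A curvature bound that is uniform in the length}

The computation below is that of Andrews and Bryan~\cite{AB}. We carry it out for the unnormalized flow and keep the scale of their comparison function fixed. This removes the dependence on the initial length.

\begin{lemma}\label{CHORD}
Let $\Omega_t$ move by curve shortening flow, with $\ri(\Omega_0),\re(\Omega_0)\ge\rho$, and let $2\pi\lambda(t)$ be the length of~$\partial\Omega_t$. Then
$$\kappa^2\le\frac1{\lambda^2}+\frac{\pi^2}{2\rho^2}.$$
\end{lemma}

\begin{proof}
For two boundary points~$x,y$, let $d=|x-y|$ and let $\ell$ be the length of the shorter arc between them. Put
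$$\phi:=\frac\ell{2\lambda},\qquad\psi:=2\lambda\sin\phi,\qquad a:=\frac{4\rho}\pi.$$
We claim that $d\ge a\arctan(\psi/a)$ at all times. Expanding both sides to third order in~$\ell$ then gives $\kappa^2\le\lambda^{-2}+8a^{-2}$, as desired.

At~$t=0$ the claim is clear if~$d\ge2\rho$. If $u:=d/(2\rho)<1$, then $\ell\le2\rho\arcsin u$, because $\partial\Omega_0$ has reach at least~$\rho$, see~\cite{BLW}. Since $\psi\le\ell$, it suffices to know that $\frac\pi2\arcsin u\le\tan\frac{\pi u}2$. This follows by differentiation, using $\cos\frac{\pi u}2\le1-u^2$.

For~$\gamma>0$ let $G(\psi,t):=e^{-\gamma(1+t)}a\arctan(\psi/a)$. As a function of~$\psi$ it is strictly concave, with
\begin{equation}\label{ODE}
0<G'<1,\qquad G''+\frac{2G'(1-G')}\psi\ge0.
\end{equation}
For~$x\neq y$, the function $Z:=d-G$ is positive at~$t=0$ and near the diagonal. Suppose that it has a first zero at~$(x,y)$. Orient the shorter arc from~$x$ to~$y$ and let $e:=(y-x)/d$. The first order conditions give
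$$e\cdot\tau(x)=e\cdot\tau(y)=G'\cos\phi=:\cos\vartheta,\qquad\vartheta\in(0,\pi/2].$$

If $\tau(x)=\tau(y)$, the chord leaves~$x$ and reaches~$y$ on different sides of the curve, so it meets the curve at a third point~$z$. The quantity~$\psi$ is a chord length on a circle, so it obeys the triangle inequality. Hence $d\ge G(\psi(x,z))+G(\psi(z,y))>G(\psi(x,y))$, which is false.

So $e$ bisects the two tangents, and the shorter arc satisfies $\int\kappa^2\ge4\vartheta^2/\ell$. Move $x$ and~$y$ apart along the curve at unit speed. The second derivative of~$d$ in this variation equals~$d_t$. The second order condition therefore gives
$$d_t\ge4G''\cos^2\phi-\frac{2G'\sin\phi}\lambda.$$
Also $\psi_t=\ell_t\cos\phi+2\lambda_t(\sin\phi-\phi\cos\phi)$, where $\ell_t\le-4\vartheta^2/\ell$ and $\lambda_t\le-1/\lambda$. Consequently
$$Z_t\ge\gamma G+4G''\cos^2\phi+\frac{2G'\cos\phi}{\lambda\phi}\,(\vartheta^2-\phi^2).$$
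The convexity of~$\arccos^2$ on~$[0,1]$ gives $\vartheta^2-\phi^2\ge\frac{2\phi}{\sin\phi}(1-G')\cos\phi$. By~\eqref{ODE},
$$Z_t\ge\gamma G+4\cos^2\phi\left(G''+\frac{2G'(1-G')}\psi\right)>0.$$
This is impossible at a first zero. Letting $\gamma\to0$ proves the claim.
\end{proof}

\subsection{Passing through the scale~$r$}

\begin{lemma}\label{END}
Let $K$ be a smooth Jordan domain with $\frac12<\kappa<1$. Then the conclusion of Theorem~\ref{TH3} holds, with one family of strictly convex domains, for all evolutions with $K\subseteq E_0\subseteq\overline K$.
\end{lemma}

\begin{proof}
All these evolutions lie between
$$M_t:=M_t(K)\qquad\text{and}\qquad N_t:=\R^2\setminus M_t(\R^2\setminus\overline K).$$
In the first two steps, $E_t$ denotes either of these two.
\medskip

\emph{Step 1: a lower bound on the speed.}
As is customary for mean convex flows, we compare with time translates. Fix $c\in(\frac12,\min\kappa)$. By Blaschke's rolling theorem, $\ri(K)\ge1/\max\kappa>1$. So Lemma~\ref{CSF} gives $E_\sigma+z\subseteq K$ for small~$\sigma$ and~$|z|<c\sigma$.

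The family equal to~$M_t$ for~$t<\sigma$, and to $M_t\cap(M_{t-\sigma}-z)$ for~$t\ge\sigma$, retains barriers. By minimality, $M_{t+\sigma}+z\subseteq M_t$. The complement of $N_{t+\sigma}+z$ retains barriers and contains $\R^2\setminus\overline K$ at~$t=0$, so $N_{t+\sigma}+z\subseteq N_t$. Iterating,
\begin{equation}\label{SPEED}
E_{t+\sigma}+B_{c\sigma}\subseteq E_t\qquad\text{for all }t\ge0,\ \sigma>0.
\end{equation}
By this and~\eqref{DISC}, the interior~$O_t$ of~$E_t$ satisfies $O_t=\bigcup_{s>t}O_s=\R^2\setminus A'_t$.
\medskip

\emph{Step 2: convexity.}
Let $k_0:=c-\frac12$. The \emph{lens} of two points is the intersection of all closed discs of radius~$1/k_0$ that contain them. We claim that $O_t$ contains the lens~$\mathcal L$ of any $p,q\in O_t$.

We have $\mathcal L\subset K$, since~$\kappa>k_0$. Suppose that $\mathcal L$ first meets~$A'_s$ at a time~$s\le t$. The contact point lies on one of the two arcs of~$\partial\mathcal L$ and differs from~$p$ and~$q$. By~\eqref{SPEED}, $\operatorname{int}\mathcal L+B_{c(s-s')}\subseteq O_{s'}$ for~$s'<s$. This is a test region with curvature~$k_0$ and inner velocity~$c$ at the contact point. By~\eqref{DUAL}, $c\le(1+k_0)/2$, which is false because~$c>\frac12$.

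So $\overline O_t$ is an intersection of discs of radius~$1/k_0$. Its support function~$f(\theta)$ therefore satisfies $0\le f''+f\le1/k_0$. The set $\bigcap_{s<t}\overline O_s$ also contains the lenses of its points, and by~\eqref{JUMP} its interior is~$O_t$. So it equals~$\overline O_t$ if $O_t\ne\emptyset$, and has at most one point otherwise. Hence $A_t=\overline O_t$ varies continuously and shrinks to a point at a finite time, after which the evolution is empty. We call this time~$T_M$ or~$T_N$.
\medskip

\emph{Step 3: uniqueness.}
Fix a small~$\sigma>0$. Let $f(\theta,t)$ and $g(\theta,t)$ be the support functions of~$M_t$ and~$N_{t+\sigma}$, and let $D(t):=\min_\theta(f-g)$. Then~$D(0)>0$. We claim that $D>0$ for $t<\min\{T_M,T_N-\sigma\}$.

Otherwise, choose~$\tau$ with $D(\tau)<D(0)$ and $2m:=\min_{[0,\tau]}D>0$. Define
$$f_\e(\theta,t):=\min_{s\in[0,\tau]}\Big(f(\theta,s)+\frac{(t-s)^2}\e\Big),\qquad g_\e(\theta,t):=\max_{s\in[0,\tau]}\Big(g(\theta,s)-\frac{(t-s)^2}\e\Big).$$
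By Step~2, $f_\e$ and~$-g_\e$ are semiconcave. For small~$\gamma>0$ and all sufficiently small~$\e$, the minima of $f_\e-g_\e+\gamma/(\tau-t)$ occur in a fixed compact subinterval of~$(0,\tau)$. We apply Aleksandrov's theorem and Jensen's lemma \cite[Theorem~A.2 and Lemma~A.3]{CIL}. They allow us to add a smooth function~$\eta$, with arbitrarily small $C^2$ norm, so that a global minimum is attained at a point~$(\theta_0,t_0)$ where $f_\e$ and~$g_\e$ are twice differentiable. There,
\begin{equation}\label{TIME}
\partial_tf_\e<\partial_tg_\e,\qquad\partial_{\theta\theta}f_\e\ge\partial_{\theta\theta}g_\e-m/2.
\end{equation}
Let $s$ and~$s'$ realize $f_\e(\theta_0,t_0)$ and~$g_\e(\theta_0,t_0)$. For small~$\e$ they lie in~$(0,\tau)$, and $\delta:=f(\theta_0,s)-g(\theta_0,s')\ge m$.

We first compare the interior discs. The function $f(\cdot,s)-g(\cdot,s')+\eta(\cdot,t_0)$ has a global minimum at~$\theta_0$. Translate $\overline M_s$ and $\overline N_{s'+\sigma}$ so that their support points in direction~$\theta_0$ are at the origin. If $\eta$ is small, the new support functions satisfy
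$$\tilde f(\theta)-\tilde g(\theta)\ge\big(\delta-C\|\eta\|_{C^2}\big)\big(1-\cos(\theta-\theta_0)\big)\ge\frac m2\big(1-\cos(\theta-\theta_0)\big).$$
Thus, if the interior unit disc at the support point lies in~$\overline N_{s'+\sigma}$, then the corresponding disc of radius~$1+m/2$ lies in~$\overline M_s$.

Next we build test curves. By~\eqref{TIME} and convexity we can choose~$k>0$ with
$$0\le\partial_{\theta\theta}g_\e+g(\theta_0,s')<\frac1k<\partial_{\theta\theta}f_\e+f(\theta_0,s).$$
Then $f$ is touched from below at~$(\theta_0,s)$ by a polynomial~$\chi(\theta,t)$ with $\chi_t=\partial_tf_\e$ and $\chi_{\theta\theta}+\chi=1/k$ at that point. Near~$\theta_0$, $\chi$ is the support function of a smooth moving arc with curvature~$k$ and inner velocity~$-\partial_tf_\e$. This arc touches~$M$ from inside. Indeed, the support inequalities for angles near~$\theta_0$ follow from~$\chi\le f$. Those for other angles are strict at the contact point, because its normal cone is an interval containing~$\theta_0$ and no nearby angle. Likewise, $N$ is touched from outside by an arc with curvature~$k$ and inner velocity~$-\partial_tg_\e$.

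Take $\beta=1$ if the interior unit disc lies in~$\overline N_{s'+\sigma}$, and $\beta=0$ otherwise. Lemma~\ref{TOUCH} applies to the convex set~$N$ with~$\alpha=1$. Together with~\eqref{DUAL} for~$M$, it gives
$$-\partial_tf_\e\le F^+(k)+\beta F^-(k)\le-\partial_tg_\e.$$
This contradicts~\eqref{TIME} and proves the claim.

So $N_{t+\sigma}\subseteq M_t$ on the stated interval. Since $M_t$ shrinks to a point, $T_N-\sigma\le T_M$. Letting~$\sigma\to0$, we find that $T_M=T_N=:T$ and that $M_t$ and~$N_t$ have the same interior~$\Omega_t$. Let $x_0$ be the limit point.
\medskip

\emph{Step 4: the limit shape.}
For smooth convex sets of diameter less than~$2$, equation~\eqref{FLOW} reads $v=(\kappa+1)/2$. Convergence to a round point for this local flow is classical~\cite{CZ}. We include an argument that covers our weak solution.

The local flow preserves positive curvature. While a convex solution lies between two fixed discs, it is locally a graph of bounded slope solving a uniformly parabolic equation. Interior estimates~\cite{LSU} then bound all its derivatives at positive times. Take $t_2$ close to~$T$, and start the local flow from smooth uniformly convex sets strictly between $\Omega_{t_2+1/j}$ and~$\Omega_{t_2}$. By Lemma~\ref{COMP}, applied on both sides, these solutions stay between $\Omega_{t+1/j}$ and~$\Omega_t$. Letting~$j\to\infty$ shows that $\Omega_t$ is a smooth solution for~$t_2<t<T$.

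Its perimeter~$P$ and area~$V$ satisfy $P'=-\frac12\int\kappa^2-\pi$ and $V'=-\pi-P/2$. In particular $V\sim\pi(T-t)$. Since $\overline\Omega_t$ contains the lens over a diameter, $P\le CV^{1/3}$. Gage's inequality $\int\kappa^2\ge\pi P/V$ for convex curves~\cite{Ga} now gives
$$\Big(\log\frac{P^2}V\Big)'\le\frac P{2V}\le C(T-t)^{-2/3}.$$
So $P^2/V$ is bounded, and the inradius and diameter are comparable to~$\sqrt{T-t}$.

The rescaled sets $(\Omega_{T+\sigma^2\tau}-x_0)/\sigma$, $\tau<0$, solve $v=(\kappa+\sigma)/2$. By the interior estimates, as~$\sigma\to0$ they subconverge smoothly to a convex solution of~$v=\kappa/2$ with area~$\pi|\tau|$ and $\kappa\le C|\tau|^{-1/2}$. For this limit, $\re=\infty$ and $\ri\to\infty$ as~$\tau\to-\infty$. Applying Lemma~\ref{CHORD} from earlier and earlier times gives~$\kappa\le1/\lambda$. Since $\int\kappa=2\pi$, equality holds everywhere. The limit is therefore a disc shrinking to the origin, of radius~$\sqrt{|\tau|}$.
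\end{proof}

\subsection{Completion of the proof of Theorems~\ref{TH3} and~\ref{TH4}}

Let $\Omega_t$ be the curve shortening flow of~$E$, and apply Lemma~\ref{CHORD} with~$\rho=16$. As long as~$\lambda\ge1.01$,
$$\kappa^2\le\frac1{1.0201}+\frac{\pi^2}{512}<1.$$
So the flow exists up to a time~$t_1$ with $\lambda(t_1)=1.01$. By Lemma~\ref{CSF}, every evolution satisfies $\Omega_t\subseteq E_t\subseteq\overline\Omega_t$ on~$[0,t_1]$. The area decreases at rate~$2\pi$ from at least~$256\pi$ to at most~$1.0201\pi$, so~$t_1>1/8$.

On $[t_1-\frac18,t_1]$ consider $H:=(t-t_1+\frac18)\kappa_s^2+\kappa^2$, where $s$ is arclength. We have
$$(\partial_t-\partial_{ss})\kappa_s^2\le8\kappa^2\kappa_s^2,\qquad(\partial_t-\partial_{ss})\kappa^2=2\kappa^4-2\kappa_s^2.$$
Hence $(\partial_t-\partial_{ss})H\le2$. At time~$t_1$ this gives $H\le5/4$, and so~$\kappa_s^2\le10$. If $\kappa\le\frac12$ at some point of~$\partial\Omega_{t_1}$, then
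$$\frac{2\pi}{100}=\int_{\partial\Omega_{t_1}}(1-\kappa)\ge\int_\R\Big(\frac12-\sqrt{10}\,|s|\Big)_+ds=\frac1{4\sqrt{10}},$$
which is false. So $\frac12<\kappa<1$ at time~$t_1$. Lemma~\ref{END}, with $K=\Omega_{t_1}$, completes the proof of Theorem~\ref{TH3}.

In the setting of Theorem~\ref{TH4}, $\re(E)=\infty$, and $\ri(E)\ge16$ by Blaschke's rolling theorem. The domains~$\Omega_t$ are strictly convex for $0<t\le t_1$ by the strong maximum principle, and for~$t>t_1$ by Lemma~\ref{END}. A set lying between a strictly convex domain and its closure is convex. At the extinction time the evolution has at most one point. This proves Theorem~\ref{TH4}.\hfill$\square$

\end{document}
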